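# Deciding First-Order Statements about Paths in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

*Abstract*—A higher inductive type presents a space by generators and leaves its paths to be calculated. We determine how far homotopy type theory can carry this calculation. Consider the sentences that quantify, with arbitrary alternation, over the points, paths and higher paths of a simply connected finite complex. We show that homotopy type theory proves all the true ones if and only if the complex is rationally a product of odd spheres. In that case the proofs are constructive, and truth is decidable. In every other case the theory of paths is equivalent to true arithmetic, so no effective system of axioms captures it. We locate the exact dimension at which this happens. The obstruction disappears under completion: the $p$-adic and profinite completions of every simply connected finite complex have decidable theories.

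## I. INTRODUCTION

In homotopy type theory (HoTT) [26], a cell complex is a higher inductive type with one constructor for each cell. The constructors do not list the paths in the type, which have to be calculated. Licata and Shulman [20] did this for the circle, by encoding each loop as an integer. They closed with the expectation that the inductive description of a type always determines its paths, and with the hope that type theory could answer questions about them. Later work has answered many individual questions, from $\pi_4(S^3)$ [10] to the first thirteen 2-primary stable stems [28]. Barton and Campion [6] proved in HoTT that homotopy groups of spheres are finitely presented.

Here we ask whether type theory answers *all* first-order questions about the paths in a given type. A simple example says that every 2-loop is either twice another 2-loop, or differs from such a double by one fixed 2-loop. In general a sentence may quantify over any finite configuration of points, paths and higher paths, and may alternate quantifiers freely. Its *dimension* is the largest dimension of a configuration that it mentions. These sentences express exactly the homotopy-invariant first-order properties of Kan complexes (Section II).

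Write $\mathrm{Th}_n(X)$ for the set of sentences of dimension at most $n$ that are true of $X$. Write $X_n$ for the $n$th Postnikov section of $X$, with $X_\infty=X$, and $X^\wedge$ for its profinite completion.

**Theorem 1.** *Let $X$ be a simply connected finite complex and let $1\le n\le\infty$. The following are equivalent.*

- *(a) $X_n$ has the rational homotopy type of an H-space.*
- *(b) HoTT proves every sentence in $\mathrm{Th}_n(X)$ about the higher inductive type presented by $X$.*
- *(c) $\mathrm{Th}_n(X)$ is decidable.*
- *(d) $\mathrm{Th}_n(X)$ is stable, in the sense of model theory.*
- *(e) $\mathrm{Th}_n(X)=\mathrm{Th}_n(X^\wedge)$.*

*If these conditions fail, then $\mathrm{Th}_n(X)$ is many-one equivalent to the theory of the ring $\mathbb Z$.*

**Theorem 2.** *There is an algorithm that takes a simply connected finite complex $X$ and a sentence, and decides whether the sentence holds in $X^\wedge$. The same is true for the $p$-completion $X^\wedge_p$ at a given prime, at all primes, and at all but finitely many primes.*

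These results are of interest for three reasons. First, they give a completeness theorem for synthetic homotopy theory. For odd spheres, simply connected compact Lie groups, and simply connected finite complexes with finite reduced homology, HoTT settles every sentence. It needs neither excluded middle, nor choice, nor Whitehead's principle. Second, they show exactly where completeness stops. For $S^{2m}$, HoTT settles every sentence of dimension at most $4m-2$, while every sound, effectively axiomatized extension leaves some sentence of dimension $4m-1$ open. Third, they explain the failure. It occurs precisely when the passage from $X$ to its completion changes the truth of some sentence.

The closest earlier work concerns algorithms for a single existential question: does a given map into $X$ extend over a larger complex? Brown [9] showed that this is decidable when the homotopy groups of $X$ are finite, Vokřínek [27] did so for odd spheres, and Manin [22] for rational H-spaces. Čadek, Krčál, Matoušek, Vokřínek and Wagner [11] proved it undecidable for even spheres. Manin conjectured undecidability for all remaining $X$ and related this to Hilbert's tenth problem. Thus condition (a) comes from [22]. Our results concern the full first-order theory, its provability in type theory, and completions, and make no claim about that conjecture. The pattern of Theorem 1 also has a precedent in Ershov's theorem that a finitely generated nilpotent group has decidable theory exactly when it is virtually abelian [16].

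Section II defines the sentences and their interpretation in type theory. Section III introduces the method on the circle and the 2-sphere. Section IV constructs linear codes for paths, and Section V uses them to prove completeness. Section VI finds arithmetic in the remaining complexes. Section VII treats completions and assembles the theorems.

## II. BASICS OF THE LOGIC OF PATHS

### A. Spaces

A *finite complex* is a finite simplicial set, and $[K,X]$ denotes unpointed homotopy classes of maps. A space has *finite type* if it has a CW model with finitely many cells in each dimension. For simply connected spaces this means that the homotopy groups are finitely generated. A space is *π-finite* if it is truncated and all its homotopy groups are finite.

A map of spaces is *$(n+1)$-connected* if it is bijective on $\pi_j$ for $j\le n$ and surjective on $\pi_{n+1}$. Such a map induces a bijection on $[K,-]$ when $\dim K\le n$.

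Let $X$ be simply connected of finite type. It is rationally an H-space exactly when all its $k$-invariants have finite order. For a finite complex, this says that $X$ is rationally a product of odd spheres. The completions $X_p^\wedge$ and $X^\wedge=\prod_pX^\wedge_p$ have homotopy groups $\pi_jX\otimes\mathbb Z_p$ and $\pi_jX\otimes\hat{\mathbb Z}$. Completion preserves fiber sequences of simply connected spaces of finite type [8].

### B. Sentences about Paths

Our language has a sort for each finite complex $K$, with equality. For each simplicial map $u:K\to L$ it has a function symbol $u^*$ from sort $L$ to sort $K$. A space $X$ interprets the sort $K$ as $[K,X]$ and the symbol $u^*$ as restriction. The *dimension* of a formula is the largest dimension of a sort in it.

An element of sort $K$ is a configuration of points, paths and higher paths of shape $K$. If $i:K\subset L$ adds one simplex, then
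$$\exists g.\ i^*g=f\wedge\varphi(g)$$
quantifies over one more path, whose boundary is given by $f$. In this way the language expresses the dependent quantifiers of Makkai [21] and of Bardomiano Martínez and Henry [5].

By simplicial approximation, restriction along any continuous map $|K|\to|L|$ is definable without raising the dimension. If $X$ is simply connected, the sort $S^j$ is $\pi_jX$. Its addition is definable in dimension $j$, using the pinch map and the two inclusions into $S^j\vee S^j$.

There is also the ordinary language of simplicial sets, with a sort for the $q$-simplices and symbols for faces and degeneracies. A map from $K$ to a Kan complex $E$ is a finite tuple of simplices satisfying finitely many equations. So is a homotopy $K\times\Delta^1\to E$. From each formula $\varphi$ about paths we can therefore compute a formula $\varphi^\sharp$ about simplices that has the same meaning in every Kan complex.

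### C. Invariant Properties

The next proposition shows that our language omits nothing. It is the version for Kan complexes of Makkai's invariance theorems [21], and is not needed for Theorems 1 and 2.

**Proposition 3.** *Let $\sigma$ be a sentence about simplices whose truth in Kan complexes is homotopy invariant. Then $\sigma$ is equivalent, in Kan complexes, to some $\varphi^\sharp$.*

*Proof.* By compactness, it suffices to show that Kan complexes $Y,Z$ satisfying the same sentences about paths agree on $\sigma$. We may replace the pair $(Y,Z)$ by an elementarily equivalent pair that is countable and recursively saturated [7].

We build finite complexes $\emptyset=K_0\subset K_1\subset\cdots$ and compatible maps $f_r:K_r\to Y$ and $g_r:K_r\to Z$ that satisfy the same formulas. Suppose we are given a map $\partial\Delta^q\to K_r$ and a filler of its image in $Y$. Attach a simplex to obtain $i:K_r\subset K_{r+1}$ and $f_{r+1}$.

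If $\psi$ holds of $f_{r+1}$, then $\exists h.\ i^*h=x\wedge\psi(h)$ holds of $f_r$, and hence of $g_r$. By homotopy extension, $g_r$ has a strict extension satisfying $\psi$. So the recursive set of conditions $\psi^\sharp(f_{r+1})\leftrightarrow\psi^\sharp(g_{r+1})$ on an extension $g_{r+1}$ is finitely satisfiable, and is therefore satisfied.

Treat in turn all the countably many fillers in $Y$ and in $Z$. The union of the $K_r$ then maps to both $Y$ and $Z$ by trivial fibrations. Hence $Y\simeq Z$, and they agree on $\sigma$. ∎

### D. Sentences as Types

By HoTT we mean the type theory of [26], with natural numbers, univalent universes, pushouts and truncations. It is consistent [14].

Its closed types present a finitely complete, locally cartesian closed $\infty$-category $\mathcal C$ [19], in which the universes are object classifiers [2]. Write $\Gamma=\mathrm{Map}(1,-)$. A closed proposition is provable exactly when $\Gamma$ of it is nonempty. Since $\mathrm{Map}(A,Z)=\Gamma(A\to Z)$, the elimination rules give pushouts and truncations their universal properties in $\mathcal C$. Univalence gives descent for finite colimits.

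For a finite complex $K$, let $\langle K\rangle$ be the colimit of the constant diagram on $K$ with value $1$. This is the higher inductive type with a cell for each nondegenerate simplex, and
$$\mathrm{Map}(\langle K\rangle,Z)\simeq\mathrm{Map}(K,\Gamma Z).$$
We use descent in the following form. If a diagram $K\to\mathcal C$ sends every edge to an equivalence, then its colimit maps to $\langle K\rangle$, and the fibers of this map are the values of the diagram.

To read a sentence about $X$ in type theory, interpret the sort $K$ as the set
$$\mathsf S(K)=\|\langle K\rangle\to\langle X\rangle\|_0,$$
and use propositional truncation for $\exists$ and $\vee$. The reduction of finite colimits to pushouts is effective, so this translation is computable.

## III. THE CIRCLE AND THE 2-SPHERE

### A. The Circle

The nerve of $\mathbb Z$ is a Kan complex equivalent to the circle. It labels each edge by a winding number, as in [20]. Its $q$-simplices are $q$-tuples of integers, and its face maps drop an entry or add two adjacent entries. Thus $\varphi^\sharp$ becomes a sentence about $(\mathbb Z,+,1)$, and Presburger's algorithm decides it.

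### B. The 2-Sphere

Let $h:S^3\to S^2$ be the Hopf map. The definable function $h^*:\pi_2S^2\to\pi_3S^2$ sends $x$ to $x^2h$. Hence
$$\beta(x,y)=h^*(x+y)-h^*x-h^*y=2xy\,h.$$
With the identity map as a parameter, the equation $\beta(z,1)=\beta(x,y)$ defines $z=xy$. So the paths in $S^2$ encode the ring $\mathbb Z$.

### C. Summary

We follow these two examples in general. When the $k$-invariants have finite order, we code a simplex by a finite label and a tuple of winding numbers, subject to linear equations. When one has infinite order, we extract a bilinear map from it. Nonlinear codes still exist in that case, and their theory becomes decidable when the integers are completed.

## IV. LINEAR CODES

### A. Presentations

A *linear presentation* of a space $Y$ is a fiber sequence
$$Y\to F\xrightarrow{c}B,\qquad B=\prod_{j\ge1}K(\mathbb Z^{r_j},j+1),$$
where the product is finite and $F$ is simply connected and π-finite. The circle has the presentation $S^1\to *\to K(\mathbb Z,2)$. The next lemma is a version, with a principal fibration, of Manin's construction of an H-space action [22].

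**Lemma 4.** *Every simply connected $n$-type of finite type whose $k$-invariants have finite order has a linear presentation, with $r_j=0$ unless $2\le j\le n$.*

*Proof.* We use induction on $n$, starting from the point. Suppose $Y\to F\to B$ presents the $(n-1)$st section. Let $k\in H^{n+1}(Y;\mathbb Z^r\oplus T)$ be the next $k$-invariant, where $T$ is finite.

Let $F_m$ be the pullback of $F\to B$ along multiplication by $m$ on $B$. The fiber of $F_m\to F$ is $\prod_j K((\mathbb Z/m)^{r_j},j)$, so $F_m$ is simply connected and π-finite. The other projection gives a new presentation $Y\to F_m\to B$. The map $F_{mm'}\to F_m$ is the identity on $Y$ and covers multiplication by $m'$.

Take $m=t!$ and let $t\to\infty$. The algebra $H^*(B;\mathbb F_p)$ is generated by Steenrod operations on the fundamental classes. Multiplication by $p$ on $B$ therefore induces zero in positive degrees. By induction on the order of the coefficient group, the colimit of $H^a(B;A)$ vanishes for all $a>0$ and all finite $A$. The colimit of the Serre spectral sequences now gives
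$$\operatorname{colim}_t H^*(F_{t!};A)\cong H^*(Y;A)\qquad(A\text{ finite}).$$

The $T$-component of $k$ has finite coefficients. The $\mathbb Z^r$-component has finite order, so it is the Bockstein of a class with finite coefficients. Thus $k$ is the restriction of a class $(k',k'')$ on some $F_m$.

Let $F'$ be the fiber of $k'':F_m\to K(T,n+1)$. It is simply connected and π-finite. The $n$th section is the fiber of $F'\to B\times K(\mathbb Z^r,n+1)$. ∎

### B. Codes

Represent $F$ by a minimal Kan complex. It is 1-reduced and coskeletal, and has finitely many simplices in each degree, so a finite table describes it. Represent $c$ by normalized cocycles $c_j\in Z^{j+1}(F;\mathbb Z^{r_j})$. For $R=\mathbb Z$ or $\hat{\mathbb Z}$, define
$$\mathsf{Code}_R(F,c)_q=\{(\sigma,b)\mid \sigma\in F_q,\ \ b_j\in C^j(\Delta^q;R^{r_j}),\ \ \delta b_j=\sigma^*c_j\}.$$
This is the pullback of the standard path fibration over $\prod_jK(R^{r_j},j+1)$. So it is a Kan complex and a model for the homotopy fiber. In the setting of Lemma 4 we have $F\simeq F^\wedge$, and hence $\mathsf{Code}_{\mathbb Z}\to\mathsf{Code}_{\hat{\mathbb Z}}$ is the completion map $Y\to Y^\wedge$.

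Number the finitely many labels $\sigma$ in each degree. Then the simplices, faces and degeneracies of $\mathsf{Code}_R$ are defined in $(R,+,1)$ by formulas that do not depend on $R$.

### C. Deciding Sentences

We need one result of effective algebraic topology [12]. Start with a 1-reduced simplicial set having finitely many simplices in each degree, given effectively. Form finitely many successive pullbacks of the path fibrations over $K(\mathbb Z,j+1)$, with $j\ge2$, along computable cocycles. Then the homology groups of the result $E$ are computable, as are the homomorphisms induced by a map $e:X\to E$ from a finite complex. If $X$ is simply connected, we can therefore decide whether $e$ is $(n+1)$-connected.

**Proposition 5.** *In Theorem 1, (a) implies (c), (d) and (e).*

*Proof.* Every formula has finite dimension, and the algorithm below is uniform in $n$. So we may take $n$ finite.

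Enumerate the triples $(F,c,e)$, where $F$ and $c$ are as above with $r_1=0$, and $e:X\to\mathsf{Code}_{\mathbb Z}(F,c)$ is simplicial. The Kan condition on a coskeletal $F$ is a finite check. Stop when $e$ is $(n+1)$-connected, which happens by Lemma 4.

The sorts of dimension at most $n$ are now effectively interpreted in $(\mathbb Z,+,1)$. That structure is decidable and stable, which gives (c) and (d).

The same formulas interpret the sorts for $X^\wedge$ in $(\hat{\mathbb Z},+,1)$. The groups $\mathbb Z\subset\hat{\mathbb Z}$ are torsion-free, and the inclusion is an isomorphism modulo every positive integer. It is therefore an elementary embedding of abelian groups [24]. This gives (e). ∎

## V. COMPLETENESS OF TYPE THEORY

We now show that HoTT can verify a linear coding. All inductions on dimensions and cells take place in the metatheory, and each produces a finite proof. The calculation of $\Omega S^1$ supplies the base case.

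### A. Types from Spaces of Finite Type

For a space $Y$ of finite type, choose a finite $(N+1)$-skeleton $Y'$ and put $D_NY=\|\langle Y'\rangle\|_N$. For every $N$-truncated type $Z$,
$$\mathrm{Map}(D_NY,Z)\simeq\mathrm{Map}(Y,\Gamma Z).\tag{1}$$
Thus $D_N$ is a functor with a natural unit $Y\to\Gamma D_NY$. It inverts $Y\to Y_N$, and $\|D_{N'}Y\|_N\simeq D_NY$ for $N'\ge N$. We call a term *standard* if it comes from a classical point, path or map through a unit.

If $Y$ is connected, it has a model with one vertex. If it is simply connected, it has such a model with no edges. So $D_NY$ is provably connected or simply connected in these cases.

**Lemma 6.** *Let $Y\to E\to B$ be a fiber sequence of pointed connected spaces of finite type. For each $N$ there is a provably exact sequence*
$$\pi_ND_NY\to\pi_ND_NE\to\pi_ND_NB\to\pi_{N-1}D_NY\to\cdots$$
*that agrees with the classical sequence on standard elements.*

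*Proof.* Let $B'$ be a finite $(N+1)$-skeleton of $B$, and let $E'$ be the part of $E$ over it. Let $P$ be the colimit in $\mathcal C$ of the diagram $b\mapsto D_N(E_b)$ on $B'$. By descent,
$$D_NY\to P\to\langle B'\rangle$$
is a fiber sequence. The units map $Y\to E'\to B'$ to $\Gamma$ of this sequence.

For $N$-truncated $Z$, equation (1) gives
$$\mathrm{Map}(P,Z)\simeq\lim_b\mathrm{Map}(E_b,\Gamma Z)\simeq\mathrm{Map}(E',\Gamma Z)\simeq\mathrm{Map}(E,\Gamma Z),$$
because $E'\to E$ is $(N+1)$-connected. Hence $\|P\|_N\simeq D_NE$. Now take the long exact sequence of this fibration in HoTT [26, §8.4]. ∎

### B. Homotopy Groups

For a finitely generated abelian group $A$, let $\underline A$ be the group in HoTT with the same presentation. Smith normal form shows that $A\mapsto\underline A$ takes exact sequences to provably exact sequences, and nonzero elements to provably nonzero elements. If $A$ is finite, then $\underline A$ is the finite type of its elements.

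Let $Y$ be the circle, or a pointed simply connected space of finite type. For $j\le N$, the standard elements determine a homomorphism
$$\theta_j:\underline{\pi_jY}\to\pi_jD_NY,$$
which is independent of $N$. Call $Y$ *correct* if each $\theta_j$ is provably an isomorphism.

**Lemma 7.** *Every such $Y$ is correct.*

*Proof.* By Lemma 6 and the five lemma, if two spaces in a fiber sequence of such spaces are correct, so is the third. The point is correct, and the circle is correct by [20]. The sequences
$$K(\mathbb Z,j)\to *\to K(\mathbb Z,j+1),\qquad K(\mathbb Z,j)\to K(\mathbb Z/m,j)\to K(\mathbb Z,j+1)$$
show that $K(\mathbb Z,j)$ and $K(\mathbb Z/m,j)$ are correct for $j\ge2$. Products and Postnikov fibrations then give all truncated simply connected $Y$. The general case follows from $D_NY\simeq D_NY_N$. ∎

Suppose $Y$ is also truncated. Whitehead's theorem for truncated types is provable [26, §8.8], so $D_NY$ is independent of $N$ once $N$ reaches the truncation level of $Y$. Call this type $DY$. In particular,
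$$DX_n\simeq\|\langle X\rangle\|_n.$$

The functor $D$ preserves fiber sequences $Y\to E\to B$ of these truncated spaces when $E$ and $B$ are simply connected. To see this, let $W$ be the fiber of $DE\to DB$. It is connected and truncated. The units give a map of fiber sequences, so the five lemma gives $\underline{\pi_jY}\cong\pi_jW$. By Lemma 7 and Whitehead's theorem, $DY\to W$ is an equivalence.

### C. Maps into the Pieces of a Presentation

Fix a linear presentation $X_n\to F\to B$, with $n$ finite.

**Lemma 8.** *Let $\dim K\le n$ and $i\ge0$. With the constant map as base point, the comparison*
$$\underline{\pi_i\mathrm{Map}(K,B)}\to\pi_i(\langle K\rangle\to DB)$$
*is provably an isomorphism.*

*Proof.* Put $d=n+2$ and $\tilde B=\prod_jK(\mathbb Z^{r_j},j+1+d)$. Since $D$ preserves the path fibrations, $DB\simeq\Omega^dD\tilde B$ compatibly with the units. It suffices to prove the assertion for $\tilde B$.

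Attaching a $q$-cell to a subcomplex $K'$ gives a fiber sequence
$$\Omega^q\tilde B\to\mathrm{Map}(K'\cup e^q,\tilde B)\to\mathrm{Map}(K',\tilde B),$$
and a corresponding sequence of types. Since $q\le n$, all terms are simply connected. The result follows by induction on cells, using Lemma 7 and the five lemma. ∎

**Lemma 9.** *Let $K\subset L$ be finite complexes and let $f:K\to F$ be a map. Classically, $f$ has finitely many extensions to $L$ up to homotopy relative to $K$. HoTT proves that every extension of the standard map $\langle K\rangle\to DF$ to $\langle L\rangle$ is merely equal, as an extension, to one of these.*

*Proof.* First let $L=K\cup e^q$. If $f$ is essential on the attaching sphere, it is provably essential by Lemma 7. Then there are no extensions on either side.

Otherwise, choose a classical nullhomotopy. It identifies the space of extensions with $\Omega^qF$ and the type of extensions with $\Omega^qDF$, compatibly with the unit. Since $\pi_qF$ is finite, the claim follows from Lemma 7, or from connectedness when $q=0$.

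In general, use induction on the cells of $L$ outside $K$. The restriction of an extension to all but the last cell is merely standard. The goal is a proposition, so we may split into these finitely many cases and apply the one-cell case to each. ∎

We use two instances. For $\emptyset\subset K$, every component of $\langle K\rangle\to DF$ is provably one of the finitely many standard components. For $K\times\partial\Delta^1\subset K\times\Delta^1$, every path between standard maps is merely standard. Thus distinct standard components are provably distinct, and the fundamental group at a standard map provably consists of standard elements.

### D. Encoding and Decoding

**Proposition 10.** *In Theorem 1, (a) implies (b). Moreover, HoTT then proves $\forall\vec x.\ \varphi(\vec x)\vee\neg\varphi(\vec x)$ for each formula $\varphi$ of dimension at most $n$. The same conclusions hold for the circle in all dimensions.*

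*Proof.* We may take $n$ finite, and fix a linear presentation of $X_n$. Let $\dim K\le n$.

The fibers of $\langle X\rangle\to DX_n$ are $n$-connected. By induction on cells, the sections of a family of $n$-connected types over $\langle K\rangle$ form a connected type. Hence
$$\mathsf S(K)\simeq\|\langle K\rangle\to DX_n\|_0.$$
We have the classical fiber sequence
$$\mathrm{Map}(K,X_n)\to\mathrm{Map}(K,F)\to\mathrm{Map}(K,B).$$
The units map it, naturally in $K$, to $\Gamma$ of the fiber sequence of types
$$(\langle K\rangle\to DX_n)\to(\langle K\rangle\to DF)\to(\langle K\rangle\to DB).$$

The following facts about a fiber sequence $U\to V\to W$ hold both classically and in HoTT. The group $\pi_1W$ acts on $\pi_0U$. The orbits correspond to the components of $V$ over the base component of $W$. The stabilizer of the component of a point is the image of the fundamental group of $V$ at that point.

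Put $A(K)=\pi_1\mathrm{Map}(K,B)$, a finitely generated abelian group. Classically it acts on $[K,X]$ with a finite set $O(K)$ of orbits. Choose representatives $x_o$, and let $G_o$ be their stabilizers, which are finite. In HoTT define
$$\mathsf{decode}_K:\coprod_{o\in O(K)}\underline{A(K)}/\underline{G_o}\longrightarrow\mathsf S(K),\qquad (o,a)\mapsto a\cdot x_o .$$

This map is provably a bijection. By Lemma 8, the internal acting group is $\underline{A(K)}$. By Lemma 9, the components of $\langle K\rangle\to DF$ are exactly the standard ones. By Lemma 8 with $i=0$, those over the base component are exactly the ones indexed by $O(K)$. Finally, Lemma 9 shows that the internal stabilizer of $x_o$ is $\underline{G_o}$.

Let $u:K\to L$ be a function symbol and let $o\in O(L)$. Classically $u^*x_o=a_o\cdot x_{o'}$ for some $o'\in O(K)$ and $a_o\in A(K)$. The unit carries this equation into HoTT. Therefore HoTT proves
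$$u^*(a\cdot x_o)=(u^*a+a_o)\cdot x_{o'}\qquad\text{for all }a,$$
and $a\mapsto u^*a$ is given by the same integer matrix as in the classical case.

A formula mentions only finitely many sorts and symbols. We have shown that one list of Presburger formulas interprets them both classically, over $\mathbb Z$, and provably, over the type of integers.

Cooper's quantifier elimination [13] uses only division with remainder and case distinctions on decidable conditions, so it is valid in HoTT. Every Presburger formula is thus provably equivalent to a decidable quantifier-free formula. In particular, every true Presburger sentence is provable. ∎

## VI. FINDING ARITHMETIC IN PATHS

Now suppose that (a) fails. Let $m\le n$ be the least degree for which the $k$-invariant
$$k\in H^{m+1}(X_{m-1};\pi_mX)$$
has infinite order. Every formula in this section has dimension at most $m$.

### A. A Bilinear Map

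We use the relation between $k$-invariants and higher Whitehead products [1]; compare the bilinear maps in [22]. Let $C$ be the quotient of $\pi_mX$ by its torsion subgroup. That subgroup is definable, since it is the kernel of multiplication by a fixed integer.

**Lemma 11.** *For some $d_1,d_2<m$ there is a nonzero bilinear map $\pi_{d_1}X\times\pi_{d_2}X\to C$ that is definable with parameters.*

*Proof.* Put $Y=X_{m-1}$. By Lemma 4 it has a linear presentation. The connecting map $\gamma:G=\Omega B\to Y$ is a rational equivalence. Thus $H^*(Y;\mathbb Q)$ is free graded-commutative on classes $y_i$, one for each factor $K(\mathbb Z,j)$ of $G$, where $2\le j<m$.

Rationally, $k$ is a nonzero polynomial in the $y_i$ with coefficients in $\pi_mX\otimes\mathbb Q$. Choose a monomial $y_{i_1}\cdots y_{i_r}$ that occurs in it and has the least possible length $r$. For degree reasons, $r\ge2$. Put $d_a=\deg y_{i_a}$ and
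$$P=S^{d_1}\times\cdots\times S^{d_r}=T\cup_w e^{m+1}.$$
Here $T$ is the complement of the top cell, $\dim T\le m-1$, and $w:S^m\to T$ is the attaching map.

Let $f:T\to X$ have restrictions $f_a\in\pi_{d_a}X$ to the factors. Since $\pi_mY=0$, the composite $T\to Y$ extends to $\bar f:P\to Y$. By the definition of the $k$-invariant as an obstruction class,
$$f\circ w=\pm(\bar f^*k)[P],$$
with a sign independent of $f$. Let $u_a$ be the cohomology class of the $a$th factor of $P$. Then
$$\bar f^*y_i=\sum_a y_i(f_a)\,u_a+\text{products of the }u_a.$$
A product of more than $r$ classes of positive degree vanishes on $P$. A product of exactly $r$ such classes depends only on their linear terms. By minimality of $r$, the image of $f\circ w$ in $\pi_mX\otimes\mathbb Q$ is therefore $\mu(f_1,\dots,f_r)$ for a multilinear map $\mu$.

The map $\mu$ is nonzero. Evaluate it on the images under $\gamma$ of the generators of the factors $i_1,\dots,i_r$. Only the chosen monomial contributes. Any repeated generator has even degree, so the value is the coefficient of that monomial times a signed product of factorials.

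Choose $M>0$ with $M\pi_{d_a}X\subset\operatorname{im}\gamma_*$ for every $a$. Given $\alpha_a\in\pi_{d_a}X$, lift each $M\alpha_a$ to $G$, and add the lifts to obtain a map $P\to G\to Y$. Since $\dim T<m$, its restriction lifts to a map $f:T\to X$ with $f_a=M\alpha_a$.

It follows that the formula "there is an $f$ of sort $T$ with $f_a=M\alpha_a$ for all $a$ and $f\circ w=z$ modulo torsion" defines a nonzero multilinear map into $C$. Fix suitable values of $\alpha_3,\dots,\alpha_r$. ∎

### B. A Ring

Recovering a ring of scalars from a bilinear map is a technique of Myasnikov [23]. We give the case that we need.

**Lemma 12.** *Let $\beta:A\times A'\to C$ be a nonzero bilinear map of finitely generated abelian groups, with $C$ torsion-free. There are subgroups $H'\subset H$ of some $A^s\times A'^t$ and a multiplication on $H/H'$, all definable with parameters, that make $H/H'$ a ring isomorphic to $\mathbb Z$.*

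*Proof.* Divide $A$ and $A'$ by the left and right kernels of $\beta$, which are definable. They become nonzero free abelian groups, with bases $a_1,\dots,a_s$ and $a_1',\dots,a_t'$. Let $\Lambda$ be the ring of pairs of endomorphisms $(\rho,\rho')$ with
$$\beta(\rho a,a')=\beta(a,\rho'a')\quad\text{for all }a,a',$$
where the second components are composed in the opposite order.

Taking values on the bases identifies $\Lambda$ with the definable group
$$\{(x,y)\in A^s\times A'^t\mid \beta(x_i,a_j')=\beta(a_i,y_j)\text{ for all }i,j\}.$$
The relation $\rho a=z$ is defined by the equations $\beta(z,a'_j)=\beta(a,y_j)$, and similarly for $\rho'$. So multiplication in $\Lambda$ is definable.

The center of $\Lambda$ is a nonzero commutative ring whose additive group is free of finite rank. It has a prime ideal $\mathfrak p$ whose quotient $\mathcal O$ is an order in a number field. The ideal $\mathfrak p$ is finitely generated, hence definable with parameters.

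The fraction field of $\mathcal O$ is interpretable in $\mathcal O$. By Robinson's theorem [25], $\mathbb Z$ is definable in every number field. Hence $\mathbb Z\subset\mathcal O$ is definable. Take $H$ and $H'$ to be the preimages of $\mathbb Z$ and of $0$. ∎

### C. Removing the Parameters

**Proposition 13.** *If (a) fails, then $\mathrm{Th}_n(X)$ is unstable and many-one equivalent to the theory of the ring $\mathbb Z$.*

*Proof.* Lemmas 11 and 12 interpret the ring $\mathbb Z$ with parameters. This ring has a definable infinite linear order, so the theory is unstable.

Now let the parameters $\vec c$ vary. Let $\psi(\vec c)$ say that the same formulas define subgroups $H'\subset H$ and a multiplication making $Q=H/H'$ an integral domain in which $2\neq0$ and $|Q/2Q|=2$. The original parameters satisfy $\psi$.

For any solution of $\psi$, the additive group of $Q$ is finitely generated, because it is a subquotient of a finite product of homotopy groups of $X$. The element $2$ is neither zero nor a unit, so $Q$ has characteristic zero. Thus $Q$ is free abelian of rank one, and is the ring $\mathbb Z$.

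An arithmetic sentence is therefore true exactly when $X$ satisfies the statement that it holds in $Q$ for some solution of $\psi$. This is one reduction. For the other, evaluate $\varphi^\sharp$ in the computable Kan complex $\mathrm{Ex}^\infty X$. ∎

## VII. POLYNOMIAL CODES

### A. Towers

We use Ekedahl's models of homotopy types by integer-valued polynomials [15]. A *polynomial tower* starts with $E^0=*$ and has finitely many steps of the form
$$E^{t+1}_q=\{(\sigma,b)\mid\sigma\in E^t_q,\ \ b\in C^j(\Delta^q;\mathbb Z),\ \ \delta b=\sigma^*c_t\}.$$
Here $j=j_t\ge2$, and $c_t$ is a normalized $(j+1)$-cocycle on $E^t$.

The values of $b$ on the faces containing the vertex $0$ are arbitrary and determine the rest. These values give coordinates that identify each $E^t_q$ with a power of $\mathbb Z$. We require $c_t$ to be an integer-valued polynomial, with rational coefficients, in these coordinates. All faces and degeneracies are then integer-valued polynomial maps.

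Ekedahl proves that such polynomial cochains compute the integral cohomology of $K(\mathbb Z,j)$, and that this property passes to twisted products like the ones above [15, §2]. Thus every integral cohomology class of a polynomial tower is represented by a polynomial cocycle.

**Lemma 14.** *Every simply connected truncated space of finite type is equivalent to a polynomial tower.*

*Proof.* Consider a Postnikov stage with $k$-invariant $k:Y\to K(\pi,j+1)$. Choose a resolution $0\to\mathbb Z^a\to\mathbb Z^b\to\pi\to0$. The pullback
$$Y'=Y\times_{K(\pi,j+1)}K(\mathbb Z^b,j+1)$$
is the fiber of the Bockstein $Y\to K(\mathbb Z^a,j+2)$. The fiber of $k$ is the fiber of $Y'\to K(\mathbb Z^b,j+1)$. So the next stage is reached by $a+b$ principal fibrations classified by integral classes. Represent each class by a polynomial cocycle. ∎

### B. Deciding Sentences about Completions

*Proof of Theorem 2.* Let $\varphi$ have dimension $n$. It is decidable whether a rational polynomial is integer-valued, normalized and a cocycle. So we can enumerate the polynomial towers $E$ together with the simplicial maps $e:X\to E$. Using the test in Section IV-C, stop when $e$ is $(n+1)$-connected. The search ends by Lemma 14, applied to $X_n$.

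Let $R$ be $\mathbb Z_p$ or $\hat{\mathbb Z}$. Integer-valued polynomials extend by continuity to functions on $R$, and their identities persist. Taking coordinates in $R$ therefore gives a simplicial set $E(R)$. It is a tower of principal $K(R,j)$-fibrations, hence a Kan complex. Since completion preserves the fiber sequences in the tower, $E\to E(R)$ is the corresponding completion.

Clearing denominators defines these polynomial functions in the language of rings, independently of $R$. So $\varphi^\sharp$ yields a ring sentence $\varphi^\dagger$ such that
$$X_p^\wedge\models\varphi\iff\mathbb Z_p\models\varphi^\dagger,\qquad X^\wedge\models\varphi\iff\hat{\mathbb Z}\models\varphi^\dagger .$$

By the theorems of Ax and Kochen [4] and Ax [3], one can decide whether a ring sentence holds in a given $\mathbb Z_p$, in all $\mathbb Z_p$, or in all but finitely many. In particular, one can compute the number of primes, finite or infinite, at which it holds. The Feferman–Vaught theorem [17] reduces truth in $\hat{\mathbb Z}=\prod_p\mathbb Z_p$ to finitely many such counts. ∎

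### C. Summary

*Proof of Theorem 1.* By Propositions 5 and 10, (a) implies all the other conditions. If (b) holds, we can decide a sentence by searching for a proof of it or of its negation, because HoTT is consistent. Thus (b) implies (c).

If (a) fails, Proposition 13 gives the equivalence with arithmetic and refutes (c) and (d), and hence (b). It also refutes (e), since $\mathrm{Th}_n(X^\wedge)$ is decidable by Theorem 2. ∎

We can also say which complexes the sentences distinguish. Two spaces have the same *Mislin genus* if their localizations at each prime are equivalent.

**Corollary 15.** *Simply connected finite complexes $X,Y$ that satisfy the same sentences have the same Mislin genus. The converse holds if $X$ is rationally an H-space.*

*Proof.* Suppose they satisfy the same sentences. Their homotopy groups are elementarily equivalent and finitely generated, hence isomorphic. Fix a prime $p$ and an integer $N$ greater than both dimensions.

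Using generators of the groups $\pi_jX$, we can write a sentence saying that some element $f$ of sort $X$ is surjective on $\pi_j$ modulo $p$ for all $2\le j\le N$. The identity map makes this true in $X$. So there is such a map $f:X\to Y$.

By Nakayama's lemma, $f$ is surjective on $\pi_j\otimes\mathbb Z_{(p)}$ for $j\le N$. These finitely generated modules are abstractly isomorphic, so it is bijective on them. By the choice of $N$, it is an isomorphism on $p$-local homology, and hence a $p$-local equivalence.

Conversely, spaces of the same genus have equivalent rationalizations and equivalent profinite completions. Apply (e) to both. ∎

For example, $Sp(2)$ and the Hilton–Roitberg manifold have the same genus but are not homotopy equivalent [18]. No first-order statement about paths tells them apart.

## VIII. CONCLUSION

For first-order statements about simply connected finite complexes, we have determined when type theory can calculate the paths from the generators. For a rational H-space, the paths are described by finite labels and winding numbers. HoTT verifies this description, starting from the loop space of the circle, and so settles every sentence. The first $k$-invariant of infinite order multiplies winding numbers together, and from that dimension on the paths encode all of arithmetic. After completion the same multiplication takes place over the $p$-adic or profinite integers, whose theories are decidable.

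The results have limits. Each sentence has a fixed dimension, so completeness gives no formula for $\pi_k(S^3)$ as $k$ varies. The algorithms use unbounded searches, and we give no useful bounds on the size of the proofs that they produce. Finally, we have not classified complexes with nontrivial fundamental group. Already for a bouquet of circles, that question leads to Tarski's problems on the elementary theory of free groups.
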